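\documentclass[a4paper,11pt,DIV=12,parskip=half-,abstract=true]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hsd}{\mathscr{H}}
\newcommand{\gs}{\mathfrak{g}}
\newcommand{\bs}{\mathfrak{b}}
\newcommand{\es}{\mathfrak{e}}
\newcommand{\Is}{\mathfrak{Is}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Topological control with multiplicity for min-max free boundary minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe how an equivariant Simon--Smith min-max sequence degenerates in a compact three-manifold with strictly mean convex boundary. Replace each component of the limit by as many parallel sheets as its multiplicity prescribes. We prove that the resulting surface is obtained from all but finitely many members of the sequence by cutting necks and half-necks. This yields bounds with multiplicity on the first Betti number and on the boundary complexity, for every finite symmetry group and without any orientability assumption. We also show that, for connected surfaces with boundary and limits of multiplicity one, there are no further restrictions.
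\end{abstract}

\section{Introduction}

A minimal surface in a Riemannian three-manifold $M$ has free boundary if it ends on $\partial M$ at a right angle. The min-max method of Simon and Smith \cite{Smi,CDL}, adapted to this setting in \cite{GJ,Li}, produces such surfaces from families of surfaces of a fixed topological type. The solution arises as a varifold limit, possibly with multiplicity, and in applications much of the work goes into identifying its topology.

In closed orientable manifolds this problem is well understood. De Lellis and Pellandini \cite{DLP} bounded the genus of the limit without counting multiplicities. Ketover \cite[Theorem~1.2]{Ket19} then confirmed a conjecture of Pitts and Rubinstein \cite{PR}: after finitely many neck-pinches, an orientable min-max sequence consists of parallel sheets which cover the limit with the expected multiplicities. In particular, the genus bound holds with multiplicity. Ketover has also stated equivariant versions of this theorem for orientation-preserving groups, in closed manifolds \cite{KetE} and in the Euclidean unit ball \cite[Theorem~3.2]{KetF}.

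Less is known in general manifolds with boundary. Li \cite[Theorem~9.1]{Li} bounded the genus. For strictly mean convex boundary, Franz and Schulz \cite[Theorems~1.8 and~1.9]{FS} bounded the first Betti number and, for orientable sweepouts, the sum of the genus and boundary complexities. Franz, Ketover and Schulz \cite[Theorem~2.14]{FKS} extended these estimates to arbitrary finite groups. None of them takes multiplicity into account. Recent works state the genus bound with multiplicity, but still rely on \cite{FS} for control of the boundary; see \cite[Theorem~1.3]{SSWZ} and \cite{KS}. The multiplicity one theorem of Sarnataro, Stryker, Wang and Zhou \cite{SSWZ} does not remove the issue. It concerns the nonequivariant theory, and it allows higher multiplicity on stable and on one-sided components.

In this article we prove the Pitts--Rubinstein description in all compact three-manifolds with strictly mean convex boundary, for all finite groups of isometries, and for surfaces which need not be orientable (Theorem~\ref{thm:main}). We deduce that the estimates of Franz and Schulz hold with multiplicity, and we find the inequality which replaces their orientable one in general (Theorem~\ref{thm:bounds}). Theorem~\ref{thm:sharp} is a converse. The main step, Theorem~\ref{thm:sheets}, shows that the min-max sequence itself separates into sheets of multiplicity one away from finitely many points. To our knowledge this is new even in closed manifolds, where the lifts in \cite{Ket19} are constructed in a modified sequence.

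The proof uses a single minimization in a \emph{perforated} neighbourhood. The minimization produces parallel sheets around the holes. Since the topology is bounded, these sheets can be connected to one another across only a bounded number of holes. Inside the holes the surface has not been moved, so we obtain information on the original sequence. This requires neither regularity at the boundary of the replacement domain nor the analysis of folds in \cite{Ket19}, and it works in the same way in the interior, along $\partial M$, and along the singular locus of the group.

\subsection{Notation and convention}

The ambient manifold $M$ is a compact Riemannian three-manifold whose boundary is strictly mean convex or empty, and $G$ is any finite group of isometries of $M$. Unless stated otherwise, surfaces in $M$ are smooth, compact and properly embedded, meet $\partial M$ transversally, and may be disconnected. A set is \emph{$G$-equivariant} if every element of $G$ maps it to itself. Isotopies are smooth families of diffeomorphisms starting at the identity. We write $\hsd^2$ for area and $\beta_1$ for the first Betti number. Convergence of surfaces is understood in the sense of varifolds.

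\subsection{Equivariant min-max theory}

We work in the framework of \cite[\S\,1.2 and \S\,4]{FS}. A \emph{$G$-sweepout} is a varifold-continuous family $\{\Sigma_t\}_{t\in[0,1]^n}$ of $G$-equivariant sets which, over the interior of the cube, is a smooth family of surfaces. Its \emph{saturation} consists of the families $\{\Phi_t(\Sigma_t)\}$, where $\Phi_t$ is a smooth family of equivariant diffeomorphisms equal to the identity for $t\in\partial[0,1]^n$. The \emph{width} $W$ is the infimum, over the saturation, of the largest area of a slice. A \emph{min-max sequence} consists of slices with area tending to $W$, taken from families whose largest area tends to $W$.

\begin{definition}\label{def:am}
An open set $U\subset M$ is \emph{$G$-compatible} if its images under $G$ are pairwise equal or disjoint. For a $G$-equivariant surface $\Sigma$, let $\Is_G^\delta(U,\Sigma)$ be the set of isotopies $\{\Psi_t\}_{t\in[0,1]}$ supported in $U$ which commute with the stabilizer of $U$ and satisfy $\hsd^2(\Psi_t\Sigma)\le\hsd^2(\Sigma)+\delta$ for all $t$. We call $\Sigma$ \emph{$(G,\delta,\epsilon)$-almost minimizing in $U$} if $\hsd^2(\Psi_1\Sigma)\ge\hsd^2(\Sigma)-\epsilon$ for all such isotopies.

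A sequence $\{\Sigma^j\}$ of $G$-equivariant surfaces is \emph{almost minimizing in $U$} if this holds for $\Sigma^j$ with some $\delta_j,\epsilon_j>0$, where $\epsilon_j\to0$. It is \emph{admissible} if $\hsd^2(\Sigma^j)$ and $\dim H_1(\Sigma^j;\Z_2)$ are bounded, and it is almost minimizing in all sufficiently small annuli centred at any given point of $M$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.4 and Lemma~4.3]{FS}, \cite[Theorem~2.14]{FKS}}]\label{thm:minmax}
If the width of a $G$-sweepout satisfies $W>\sup_{t\in\partial[0,1]^n}\hsd^2(\Sigma_t)$, then there is an admissible min-max sequence converging to
\begin{equation}\label{eq:limit}
\Gamma=\sum_i m_i\Gamma_i ,
\end{equation}
where the $\Gamma_i$ are finitely many disjoint, connected free boundary minimal surfaces, possibly closed, and the $m_i$ are positive integers.
\end{theorem}

\subsection{Main results}

We also write $\Gamma$ for the support of \eqref{eq:limit}. Fix a closed tubular neighbourhood $\pi\colon N\to\Gamma$, identified equivariantly with the unit interval bundle of the normal bundle, such that $N\cap\partial M=\pi^{-1}(\partial\Gamma)$. The fibre coordinate $z\in[-1,1]$ is defined up to sign.

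\begin{definition}
Let $Z_m=\{(2l-1-m)/(2m): l=1,\dots,m\}$. The \emph{unfolding} of $\Gamma$ is the $G$-equivariant surface $\Gamma^\#\subset N$ given over $\Gamma_i$ by $z\in Z_{m_i}$.
\end{definition}

A two-sided component contributes $m_i$ copies of itself to $\Gamma^\#$. A one-sided component contributes $\lfloor m_i/2\rfloor$ copies of its two-sided double cover $\hat\Gamma_i$, and one copy of itself if $m_i$ is odd. By \emph{surgery} we mean cutting necks and half-necks, discarding components and applying isotopies (Definition~\ref{def:surgery}).

\begin{theorem}\label{thm:main}
Let $\{\Sigma^j\}$ be an admissible sequence converging to $\Gamma$ as in \eqref{eq:limit}, for instance the min-max sequence of Theorem~\ref{thm:minmax}. Then $\Gamma^\#$ is obtained from $\Sigma^j$ through surgery for all large $j$.

The surgery can be performed equivariantly, provided that no element of $G$ fixes a point on a component of odd multiplicity and reverses the normal line there.
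\end{theorem}

The proviso in the second statement cannot be omitted; see Remark~\ref{rem:equivariant}.

\begin{definition}
For a connected surface $S$ with $b$ boundary components, the \emph{Euler genus} is $\es(S)=2-\chi(S)-b$. The \emph{boundary complexity} is $\bs(S)=\max\{b-1,0\}$. The \emph{genus complexity} $\gs(S)$ is $\es(S)/2$ if $S$ is orientable and $(\es(S)-1)/2$ otherwise. For disconnected surfaces we sum over the components.
\end{definition}

The quantities $\gs$ and $\bs$ are those of \cite[Definition~1.6]{FS}. Note that $\es+\bs=\dim H_1(\,\cdot\,;\Z_2)$.

\begin{theorem}\label{thm:bounds}
In the setting of Theorem~\ref{thm:main}, for all large $j$,
\begin{equation}\label{eq:bounds}
f(\Gamma^\#)\le f(\Sigma^j)\qquad\text{for each } f\in\{\beta_1,\ \gs,\ \es,\ \es+2\bs\},
\end{equation}
and $\Gamma^\#$ is orientable if $\Sigma^j$ is. In particular, if all $\Gamma_i$ are two-sided, then
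\[
\sum_i m_i\,\beta_1(\Gamma_i)\le\beta_1(\Sigma^j),\qquad
\sum_i m_i\,(\es+2\bs)(\Gamma_i)\le(\es+2\bs)(\Sigma^j).
\]
\end{theorem}

On orientable surfaces $\es+2\bs=2(\gs+\bs)$. Moreover $\beta_1$, $\gs$ and $\bs$ do not decrease on passing to a connected double cover. (For $\gs$, note that $2\gs$ is the rank of the first homology modulo boundary classes, and that coverings are surjective on rational homology.) Hence Theorem~\ref{thm:bounds} contains \cite[Theorems~1.8 and~1.9]{FS}. For one-sided components, $f(\Gamma^\#)$ cannot be replaced by $\sum_i m_if(\Gamma_i)$; see Remark~\ref{rem:weights}.

Franz and Schulz expected their orientable estimate to be sharp. The next result confirms this and covers the nonorientable case as well.

\begin{theorem}\label{thm:sharp}
For compact, connected abstract surfaces $S$ and $S'$ with nonempty boundary, the following are equivalent.
\begin{enumerate}[label={\normalfont(\roman*)},nosep]
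\item Some ambient manifold has a sweepout by surfaces diffeomorphic to $S$ which satisfies the hypothesis of Theorem~\ref{thm:minmax} for the trivial group, and which has an admissible min-max sequence converging with multiplicity one to a surface diffeomorphic to $S'$.
\item We have $\gs(S')\le\gs(S)$ and $(\es+2\bs)(S')\le(\es+2\bs)(S)$, and $S'$ is orientable if $S$ is.
\end{enumerate}
\end{theorem}

We do not prove such a converse for general multiplicities, although Remark~\ref{rem:weights} shows that \eqref{eq:bounds} can be an equality for each of them. Finally, we state the structure result on which Theorem~\ref{thm:main} rests.

\begin{theorem}\label{thm:sheets}
In the setting of Theorem~\ref{thm:main} there are a subsequence and a finite set $P\subset\Gamma$ with the following property. Every point of $\Gamma_i\setminus P$ has an open neighbourhood $O\subset M$ such that $\Sigma^j\cap O$ is the disjoint union of $m_i$ relatively closed sets, each of which converges to $\Gamma_i\cap O$ with multiplicity one.
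\end{theorem}

\section{Direct applications}

The following consequences of Theorem~\ref{thm:bounds} hold for every finite group $G$.

\paragraph{Multiplicity one in the ball.}
In the Euclidean unit ball all surfaces are orientable and two-sided, and the min-max limit is connected by \cite[Lemma~2.4]{FL}. Suppose that the sweepout consists of connected surfaces of genus $g$ with $b\ge1$ boundary components. If the limit has genus $g'$, $b'$ boundary components and multiplicity $m$, then
\[
mg'\le g,\qquad m(g'+b'-1)\le g+b-1 .
\]
Thus $m=1$ as soon as $2(g'+b'-1)>g+b-1$, and no upper bound on the width is needed. For example, if the sweepout consists of annuli, or of surfaces of genus one with connected boundary, then every limit other than a disc has multiplicity one.

\paragraph{Annuli.}
Let $M$ be orientable and consider a sweepout by annuli. Then $\Gamma^\#$ consists of discs, spheres and at most one annulus. So apart from discs, spheres and projective planes of even multiplicity, the limit has at most one component. That component is an annulus of multiplicity one or a M\"obius band of multiplicity two, whether or not it is stable.

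\paragraph{M\"obius bands.}
A sweepout by M\"obius bands never produces an annulus. Indeed, $\es+2\bs$ equals $1$ for the former and $2$ for the latter. The two surfaces have the same $\beta_1$ and $\gs$, so this does not follow from the estimates in \cite{FS}.

\section{Surgery}

\begin{definition}\label{def:surgery}
Let $\Sigma$ be a surface and let $\Delta$ be an embedded disc transverse to $\Sigma$. If $\Delta$ lies in the interior of $M$ and $\Delta\cap\Sigma=\partial\Delta$, we \emph{cut a neck} by replacing a thin neighbourhood of $\partial\Delta$ in $\Sigma$ with two parallel copies of $\Delta$. If instead $\partial\Delta$ is the union of two arcs $\Delta\cap\Sigma$ and $\Delta\cap\partial M$, we call $\Delta$ a \emph{half-disc}, and the analogous operation \emph{cuts a half-neck}.

A \emph{surgery} is a finite sequence of cuts, deletions of components and isotopies. It is \emph{equivariant} if each step is a symmetric cut along a $G$-orbit of pairwise disjoint discs or half-discs, the deletion of a $G$-orbit of components, or an equivariant isotopy.
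\end{definition}

Apart from the isotopies, these are instances of the operations in \cite[Definition~3.1]{FS}.

\begin{lemma}\label{lem:monotone}
Surgery preserves orientability and does not increase any of $\beta_1$, $\gs$, $\es$ and $\es+2\bs$.
\end{lemma}

\begin{proof}
The statements on orientability, $\beta_1$ and $\gs$ are \cite[Lemmata~3.2--3.4]{FS}. Since $\es$ and $\bs$ are additive and nonnegative, it remains to consider a single cut. Let $c$, $c_\partial$ and $b$ be the numbers of components, of components with boundary, and of boundary circles. Then $\es=2c-\chi-b$ and $\bs=b-c_\partial$. Write $[\,\cdot\,]$ for the change caused by the cut.

For a neck we have $[\chi]=2$, $[b]=0$, $[c]\le1$ and $[c_\partial]\ge0$. Hence $[\es]\le0$ and $[\bs]\le0$. For a half-neck we have $[\chi]=1$, $|[b]|\le1$ and $[c]=[c_\partial]\in\{0,1\}$, and $[c]=1$ forces $[b]=1$. Hence $[\es]=2[c]-1-[b]\le0$ and $[\es+2\bs]=[b]-1\le0$.
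\end{proof}

We next confine the sequence to $N$, following \cite[Proposition~2.3]{DLP} and \cite[Proposition~3.7]{FS}.

\begin{proposition}\label{prop:confine}
Let $\{\Sigma^j\}$ be admissible with limit $\Gamma$. For large $j$, an equivariant surgery turns $\Sigma^j$ into a surface contained in $\{|z|<1\}$ which agrees with $\Sigma^j$ in $\{|z|\le\frac12\}$. The new sequence is admissible and converges to $\Gamma$.
\end{proposition}

\begin{proof}
By the coarea formula and Sard's theorem, there are $h_j\in[0.6,0.9]$ such that $\Sigma^j$ and $\partial\Sigma^j$ meet $\{|z|=h_j\}$ transversally, in curves whose total length tends to zero. Each such curve, of length $\ell$ say, bounds a unique small disc or half-disc in $\{|z|=h_j\}$, of area at most $C\ell^2$. These discs are nested or disjoint. Cut along them orbit by orbit, innermost first, and discard the components outside $\{|z|<h_j\}$. The area added tends to zero, so the limit is unchanged.

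By Lemma~\ref{lem:monotone}, $\es+\bs$ remains bounded. Small annuli centred on $\Gamma$ are unaffected. In small annuli centred elsewhere the area tends to zero, so the new sequence is almost minimizing there too.
\end{proof}

\section{Topological lower semicontinuity}

Besides Theorem~\ref{thm:minmax}, our analytic input is the following part of the regularity theory. It is the only place where mean convexity is used.

\begin{proposition}\label{prop:regularity}
Let $\{\Sigma^j\}$ be admissible.
\begin{enumerate}[label={\normalfont(\roman*)},nosep]
\item\label{reg:i} A subsequence converges to a varifold of the form \eqref{eq:limit}.
\item\label{reg:ii} Let $U$ be a $G$-compatible open subset of a small ball, and let $\delta_j>0$. For each $j$, let $\{\Phi^{j,k}\}_k$ be a sequence in $\Is_G^{\delta_j}(U,\Sigma^j)$ along which $\hsd^2(\Phi^{j,k}_1\Sigma^j)$ tends to its infimum. As $k\to\infty$, a subsequence of $\Phi^{j,k}_1\Sigma^j$ converges to a varifold $V^j$. In $U$, this varifold is a smooth, properly embedded, $G$-stable free boundary minimal surface with integer multiplicities.
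\item\label{reg:iii} A subsequence of $\{V^j\}$ converges in $U$ smoothly, possibly with multiplicity, away from a locally finite set.
\end{enumerate}
\end{proposition}

For orientation-preserving groups these statements are \cite[Proposition~4.4 and Lemma~4.9\,(i),\,(ii)]{FS}, which rest on \cite[Theorem~13.4.3 and Proposition~13.5.3]{Fra}. The extension of the theory to arbitrary finite groups is in \cite[\S\,2]{FKS}. In \cite{FS} the set $U$ is a ball, and regularity up to $\partial U$ is also asserted. We use only the conclusions inside $U$. These are proved locally around each point and do not depend on the shape of $U$; see \cite[Lemma~7.4]{CDL} and \cite[\S\,3.2]{Ket19}, where general domains are used.

Two elementary facts will be used repeatedly. Let $\Sigma$ be $(G,\delta,\epsilon)$-almost minimizing in $U$. First, $\Sigma$ is $(G,\delta/|G|,\epsilon)$-almost minimizing in every $G$-compatible $U'\subset U$, as one sees by extending isotopies equivariantly. Second, if $\Psi\in\Is_G^\delta(U,\Sigma)$ and $\hsd^2(\Psi_1\Sigma)\le\hsd^2(\Sigma)$, then $\Psi_1\Sigma$ is $(G,\delta,\epsilon)$-almost minimizing in $U$, as one sees by concatenating isotopies.

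\subsection{Lifting lemmata}

We begin with sequences which are almost minimizing with a \emph{fixed} $\delta$. The next lemma plays the role of the analysis of minimizing sequences by Meeks, Simon and Yau \cite{MSY}. Its first step is the squeezing argument of \cite[Lemma~7.6]{CDL}.

\begin{lemma}[Crossing lemma]\label{lem:crossing}
Let $O$ be a $G$-compatible open set with coordinates $(x,y,z)$ which contains the segment $\{0\}\times[-1,1]\times\{0\}$. Assume that every element of the stabilizer $H$ of $O$ has the form $(x,\pm y,\pm z)$, and that either $O\cap\partial M=\emptyset$ or $M$ is given in $O$ by $y\ge-1$.

Let $S^k$ be $G$-equivariant surfaces which are transverse to the planes $\{y=\pm1\}$ and converge in $O$ to $\{z=0\}$ with multiplicity $\theta$. Assume that $S^k$ is $(G,\delta,\epsilon_k)$-almost minimizing in $O$, where $\delta$ is fixed and $\epsilon_k\to0$.

Then the following holds for every sufficiently small $r>0$. For all $s\in(-r,r)$ outside a set whose measure tends to zero as $k\to\infty$, the slice $S^k\cap(\{s\}\times[-1,1]\times[-r,r])$ contains $\theta$ disjoint arcs joining $\{y=-1\}$ to $\{y=1\}$.
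\end{lemma}

\begin{proof}
Let $w\,dx\,dy$ be the area element of $\{z=0\}$. After an equivariant reparametrization of $y$ we may assume that $w(0,y)$ is constant. Put $K=[-r,r]\times[-1,1]\times[-r,r]$. Choose a smooth nonincreasing function $\eta$ with $\eta=1$ on $(-\infty,0]$ and $\eta=0$ on $[1,\infty)$, and set
\[
K_c=\{\sqrt{x^2+z^2}\le cr,\ |y|\le1+cr\},\qquad
\chi_c=\eta\Bigl(\frac{\sqrt{x^2+z^2}}r-c\Bigr)\,\eta\Bigl(\frac{|y|-1}r-c\Bigr).
\]
Then $K\subset K_2$, and $\chi_c$ equals $1$ on $K_c$ and vanishes outside $K_{c+1}$. All isotopies below are $H$-equivariant, and $C$ does not depend on $r$ or $k$.

\emph{Step 1: removing the constraint.}
We claim that, for small $r$ and large $k$, every isotopy $\Theta$ supported in $K_3$ satisfies
\begin{equation}\label{eq:unconstrained}
\hsd^2(\Theta_1S^k)\ge\hsd^2(S^k)-\epsilon_k .
\end{equation}
We may assume $\hsd^2(\Theta_1S^k)\le\hsd^2(S^k)$. For $t\in[0,1)$ the maps $E_t=((1-t\chi_3)x,\,y,\,(1-t\chi_3)z)$ are diffeomorphisms supported in $K_4$, with Lipschitz constant at most $C$. On $K_3$ they multiply areas by at most $C(1-t)$.

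Deform $S^k$ by $E_t$ for $0\le t\le t_0$, then by $E_{t_0}\circ\Theta_u$ for $0\le u\le1$, and then by $E_t\circ\Theta_1$ as $t$ returns to $0$. Throughout, the area in $K_4$ is at most
\[
C\hsd^2(S^k\cap K_4)+C(1-t_0)\max_u\hsd^2(\Theta_uS^k).
\]
The first term is at most $Cr<\delta/2$ for small $r$ and large $k$. The second is less than $\delta/2$ for $t_0$ close to $1$. So this isotopy lies in $\Is_G^\delta(O,S^k)$, which proves \eqref{eq:unconstrained}.

\emph{Step 2: projected area.}
Let $\Theta$ be supported in $K$ and put $F_t=(x,y,(1-t\chi_2)z)$. Apply \eqref{eq:unconstrained} to $F_t\circ\Theta_1$ and let $t\to1$. On $K$ the map $F_1$ is the projection to $\{z=0\}$, so we obtain
\[
\int_{\Theta_1S^k\cap K}w\,|dx\wedge dy|\ \ge\ \hsd^2(S^k\cap K)-\int_{S^k\setminus K}(JF_1-1)\,d\hsd^2-\epsilon_k ,
\]
where $JF_1$ is the tangential Jacobian. The last integral tends to zero by varifold convergence, because $JF_1=1$ on the tangent planes of $\{z=0\}$. Since $w$ is constant on $K$ up to a factor $1+O(r)$, we conclude that for small $r<1$ and large $k$
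\begin{equation}\label{eq:projected}
\int_{\Theta_1S^k\cap K}|dx\wedge dy|\ \ge\ 4r\bigl(\theta-\tfrac14\bigr)
\quad\text{for all $\Theta$ supported in $K$.}
\end{equation}

\emph{Step 3: a competitor.}
Call $s$ good if $S^k$ and the curves $S^k\cap\{y=\pm1\}$ are transverse to $\{x=s\}$ in $K$, and the part of the slice where $r/4\le|z|\le r$ has Euclidean length less than $r/4$. The area of $S^k$ in $K\cap\{|z|\ge r/4\}$ tends to zero. By Sard's theorem and the coarea formula, so does the measure of the set of $s$ which are not good.

Suppose that for infinitely many $k$ the conclusion fails at some good $s$. Choose $h\in(r/4,r/2)$ such that the slice misses $\{|z|=h\}$. In the rectangle $\{s\}\times[-1,1]\times[-h,h]$, at most $\theta-1$ components of the slice join the two vertical sides. Apply Lemma~\ref{lem:planar} with error $\frac14$. Extend the resulting isotopy to one which preserves $x$ and is supported in $K\cap\{|z|<h\}$. It turns $S^k$ into a surface $S'$ for which the integrable function
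\[
\mu(x_0)=\int_{S'\cap K\cap\{x=x_0\}}|dy|
\]
satisfies $\mu(s)\le2(\theta-1)+\frac12$. By transversality, $\mu$ is upper semicontinuous at $s$.

We now stretch this slice across $K$. Choose a diffeomorphism $\xi$ of $[-r,r]$, equal to the identity near the endpoints, whose derivative is so concentrated near $s$ that $\int\xi'\mu\,dx\le2r\mu(s)+1/k$. Let $\zeta=\zeta_1(y)\zeta_2(z)$, where $\zeta_1$ and $\zeta_2$ are even cutoff functions with values in $[0,1]$ and with compact support in $(-1,1)$ and $(-r,r)$, respectively. We require that $\zeta_2=1$ on $[-r/2,r/2]$, that $|\zeta_2'|\le4/r$, and that $\int_{S'\cap K}(1-\zeta_1)|dx\wedge dy|\le1/k$. The isotopy $\Xi_t=(x+t\zeta\,(\xi(x)-x),\,y,\,z)$ is supported in $K$, and
\[
\Xi_1^*(dx\wedge dy)=(1-\zeta+\zeta\xi')\,dx\wedge dy+(\xi-x)\,\zeta_1\zeta_2'\,dz\wedge dy .
\]
Since $S'=S^k$ where $|z|\ge r/2$, it follows that
\[
\int_{\Xi_1S'\cap K}|dx\wedge dy|
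\le2r\mu(s)+\frac2k+C\hsd^2\bigl(S^k\cap K\cap\{|z|\ge r/2\}\bigr)
\le4r\bigl(\theta-\tfrac34\bigr)+o(1).
\]
This contradicts \eqref{eq:projected}.
\end{proof}

For the rest of this subsection, $\{\Sigma^j\}$ is an admissible sequence with limit $\Gamma$ which is contained in $\{|z|<1\}$. We set $\beta=\sup_j\dim H_1(\Sigma^j;\Z_2)$. When working on a component $\Gamma_i$, we write $m=m_i$ and
\[
n_0=\binom m2(\beta+1).
\]

Let $\Sigma\subset\{|z|<1\}$ be a surface and let $D\subset\Gamma_i$ be connected and relatively open. Each component of $\Sigma\cap\pi^{-1}(D)$ projects properly to $D$. It therefore has a degree modulo two, namely the parity of the number of its points over a regular value in $D\setminus\partial\Gamma$.

\begin{definition}
The surface $\Sigma$ \emph{splits over $D$} if $\Sigma\cap\pi^{-1}(D)$ has at least $m$ components of odd degree.
\end{definition}

This property passes to connected open subsets of $D$.

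A \emph{graph} in $\Gamma_i$ is a finite union of smooth arcs, called edges, which meet only in common endpoints, called vertices. We require that it meets $\partial\Gamma$ only transversally and in vertices of valence one, and that every edge has an interior vertex. The \emph{wall} over an edge $e$ is the rectangle $\pi^{-1}(e)$.

\begin{definition}
The surface $\Sigma$ \emph{lifts} a graph if
\begin{itemize}[nosep]
\item $\Sigma$ and $\partial\Sigma$ are transverse to all walls;
\item $\Sigma$ meets the fibre over each interior vertex transversally in exactly $m$ points;
\item in each wall, $m$ components of the intersection with $\Sigma$ join the two end fibres.
\end{itemize}
\end{definition}

We call these $m$ components the \emph{crossing arcs}. All other components in the wall are disjoint from the fibres over interior vertices. They are closed curves, or arcs with both ends on $\partial M$.

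To find suitable vertices we use the following observation. Let $\nu_j(q)$ be the number of points over $q\in\Gamma_i$ in the $j$th member of any sequence of surfaces in $N$ which converges to $\Gamma$. By the area formula, $\int_E\nu_j\to m\,\hsd^2(E)$ for every coordinate rectangle $E$. Therefore
\begin{equation}\label{eq:count}
\hsd^2\bigl(E\cap\{\nu_j<m\}\bigr)\to0\quad\Longrightarrow\quad\hsd^2\bigl(E\cap\{\nu_j\ne m\}\bigr)\to0 .
\end{equation}

\begin{lemma}[Graph lifting lemma]\label{lem:lifting}
Suppose that every point of a graph $\Lambda$ has a neighbourhood over which $\Sigma^j$ splits for all large $j$. Then, for all large $j$, the surface $\Sigma^j$ lifts the image of $\Lambda$ under a diffeomorphism of $\Gamma$, which can be taken arbitrarily close to the identity.
\end{lemma}

\begin{proof}
Subdivide $\Lambda$ so that each edge lies in one of these neighbourhoods. There $\nu_j\ge m$ almost everywhere. By \eqref{eq:count}, for large $j$ we can move the interior vertices slightly to regular values with exactly $m$ preimages. A further perturbation of the edges gives transversality.

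Each of the $m$ components of odd degree meets the wall over an edge in a compact one-manifold which has an odd number of endpoints over an interior vertex. One of its arcs must therefore end in the opposite fibre. This gives $m$ crossing arcs, and they join up at the subdivision vertices.
\end{proof}

There is a converse for a special kind of graph. In coordinates $(x,y)$ on an open subset of $\Gamma_i$, consider adjacent rectangles $Q_a=[s_{a-1},s_a]\times[t_0,t_1]$ for $a=1,\dots,n$. We assume that either they lie in the interior of $\Gamma_i$, or they meet $\partial\Gamma$ exactly in their bottom sides. The associated \emph{ladder} is the graph formed by all their sides which are not contained in $\partial\Gamma$.

\begin{lemma}\label{lem:ladder}
If $\Sigma$ lifts a ladder and $\dim H_1(\Sigma;\Z_2)\le\beta$, then $\Sigma$ splits over the relative interiors of all but at most $n_0$ of its rectangles.
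\end{lemma}

\begin{proof}
Number the $m$ points over each interior vertex by height. Disjoint crossing arcs respect this order, so they form $m$ disjoint connected copies $\Lambda_1,\dots,\Lambda_m\subset\Sigma$ of the ladder. Put $F_a=\Sigma\cap\pi^{-1}(Q_a)$ and $c_{a,l}=\Lambda_l\cap F_a$. Then $c_{a,l}$ is a component of the frontier of $F_a$ in $\Sigma$. It is a closed curve or a properly embedded arc.

Fix $l\ne l'$. Let $A$ be the set of indices $a$ for which some path $\gamma_a\subset F_a$ joins $c_{a,l}$ to $c_{a,l'}$. We claim that $|A|\le\beta+1$. Fix $a_0\in A$. For each other $a\in A$, join $\gamma_a$ and $\gamma_{a_0}$ by paths in $\Lambda_l$ and $\Lambda_{l'}$ to form a loop $\lambda_a$. Let $c_a'$ be $c_{a,l}$ pushed slightly into $F_a$.

The curve $c_a'$ lies over the relative interior of $Q_a$ and cuts a collar of $c_{a,l}$ off $F_a$. Its intersection number with $\lambda_b$ is therefore odd if $b=a$ and zero otherwise. So the loops $\lambda_a$ are independent in $H_1(\Sigma;\Z_2)$, which proves the claim.

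Hence, for all but $n_0$ indices $a$, the curves $c_{a,1},\dots,c_{a,m}$ lie in different components of $F_a$. Each of these components has exactly one point over every point of $Q_a$ near a top corner, so it has odd degree.
\end{proof}

We now pass to a subsequence such that, over each member of a countable base of connected open subsets of $\Gamma$, the surfaces $\Sigma^j$ split either for all large $j$ or for only finitely many $j$. Let $P\subset\Gamma$ be the set of points which have no neighbourhood over which $\Sigma^j$ splits for infinitely many $j$. Every point outside $P$ then has a neighbourhood over which $\Sigma^j$ splits for all large $j$.

Call $p\in\Gamma$ \emph{ordinary} if it has the following two properties.
\begin{itemize}[nosep]
\item The sequence is almost minimizing in a ball around $p$.
\item The stabilizer $G_p$ fixes a nonzero vector in $T_p\Gamma$, tangent to $\partial\Gamma$ if $p\in\partial\Gamma$.
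\end{itemize}
All but finitely many points are ordinary. For the first property, cover $M$ by finitely many balls whose concentric annuli are as in Definition~\ref{def:am}, and exclude their centres. The second property fails only at isolated fixed points of some element of $G$ acting on $\Gamma$ or on $\partial\Gamma$.

Around an ordinary point $p$, fix a $G$-compatible ball $B$ with stabilizer $G_p$ in which $\Sigma^j$ is $(G,\delta_j,\epsilon_j)$-almost minimizing. We take $B$ so small that no $\Gamma_i$ is contained in the orbit of $\overline B$. An \emph{adapted box} is a $G_p$-invariant set $\Omega\times(-h,h)\Subset B$, where $\Omega\subset\Gamma$ is a rectangle around $p$ in coordinates $(x,y)$, and every element of $G_p$ has the form $(x,\pm y,\pm z)$. If $p\in\partial\Gamma$, we require that $\Gamma$ is given by $y\ge0$. Such boxes exist because the action can be linearized.

\begin{lemma}[Perforation lemma]\label{lem:perforation}
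The $x$-axis of an adapted box contains at most $n_0$ points of $P$.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_n$ be points on the axis, in increasing order, with $n>n_0$. Choose small coordinate discs or half-discs $D_a\Subset\Omega$ centred at $p_a$ with disjoint closures, and set
\[
U=\Bigl(\Omega\setminus\bigcup_a\overline{D_a}\Bigr)\times(-h,h).
\]
Take isotopies $\Phi^{j,k}$ as in Proposition~\ref{prop:regularity}\,\ref{reg:ii}, with $\hsd^2(\Phi^{j,k}_1\Sigma^j)\le\hsd^2(\Sigma^j)$. Extend them equivariantly to the images of $U$ under $G$, and call the resulting surfaces $S^{j,k}$. They converge to some $V^j$ as $k\to\infty$, and they have the following properties.
\begin{enumerate}[label={(\alph*)},nosep]
\item\label{a} $S^{j,k}$ is diffeomorphic to $\Sigma^j$ and coincides with it over each $D_a$.
\item\label{b} $S^{j,k}$ is $(G,\delta_j,\epsilon_j)$-almost minimizing in $B$.
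\item\label{c} $S^{j,k}$ is $(G,\delta_j,\epsilon_{j,k})$-almost minimizing in $U$, where $\epsilon_{j,k}\to0$ as $k\to\infty$.
\end{enumerate}

\emph{Step 1: the limit is unchanged} (compare \cite[Lemma~3.7]{DLP}).
For any indices $k_j$, the sequence $\{S^{j,k_j}\}$ is admissible. This follows from \ref{b}, because the sequence equals $\{\Sigma^j\}$ outside the orbit of a compact subset of $B$. By Proposition~\ref{prop:regularity}\,\ref{reg:i}, each of its subsequential limits $\Gamma'$ has the form \eqref{eq:limit}. Such a limit agrees with $\Gamma$ on an open part of every $\Gamma_i$, so $\Gamma'\ge\Gamma$ by unique continuation. Its mass is at most that of $\Gamma$, so $\Gamma'=\Gamma$.

Thus $S^{j,k_j}\to\Gamma$ for every choice of $k_j$, and consequently $V^j\to\Gamma$. By Proposition~\ref{prop:regularity}\,\ref{reg:iii}, along a subsequence the latter convergence is smooth in $U$ away from a locally finite set $Y$.

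\emph{Step 2: arcs along a ladder.}
Choose a ladder in $\Omega$ which avoids $Y$ and has $\overline{D_a}$ in the relative interior of $Q_a$. If $p$ is an interior point, take the ladder symmetric in $y$. It is the union of $n+1$ rungs $\{x=s_a\}$ and one or two rails $\{y=\text{const}\}$. Prolong these segments slightly at their interior ends, preserving the symmetry. By Sard's theorem we can do so in such a way that all $S^{j,k}$ are transverse to the coordinate planes through the new ends. Fix $\tau>0$, much smaller than the prolongation, such that the parallel translates of the segments by at most $\tau$ still avoid $Y$ and the sets $\overline{D_a}$.

Consider one of the segments and a large $j$. Over a neighbourhood of the strip swept out by its translates, $V^j\cap\{|z|<h/2\}$ consists of disjoint graphs of functions $u_1,\dots,u_q$, with multiplicities $\theta_1+\dots+\theta_q=m$. Lift one translate to the graph of $u_l$. The images of the lifted segment under $G$ are equal or disjoint, so it has a thin $G$-compatible neighbourhood $O\subset U$. The stabilizer of $O$ preserves the graph of $u_l$. It therefore still acts by sign changes in the coordinates $(x,y,z-u_l(x,y))$.

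By \ref{c}, Lemma~\ref{lem:crossing} applies to $\{S^{j,k}\}_k$ in $O$, after an affine change of $(x,y)$ which for rails exchanges the two variables. Apply it to all $q$ graphs, with $r$ so small that the arcs found near different graphs are disjoint. Then cover $[-\tau,\tau]$ by finitely many of the resulting intervals.

We find $k_j$ such that $S^j:=S^{j,k_j}$ has the following property. For each segment, and for all its translates outside a set of measure $1/j$, the wall over the translate contains $m$ disjoint arcs in $S^j$ which join its two end fibres.

\emph{Step 3: conclusion.}
By Step~1, $S^j\to\Gamma$. By Step~2 and \eqref{eq:count}, near each interior vertex the fibres meet $S^j$ in exactly $m$ points outside a set whose measure tends to zero. Shift all rungs by $s$ and all rails by $t$, where $|s|,|t|<\tau$. Together with Sard's theorem, the preceding statements show that for large $j$ most choices of $(s,t)$ give a ladder which $S^j$ lifts.

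By Lemma~\ref{lem:ladder}, $S^j$ splits over the relative interior of one of the rectangles, and hence over one of the sets $D_a$. By \ref{a}, so does $\Sigma^j$. The same index $a$ occurs for infinitely many $j$, and thus $p_a\notin P$.
\end{proof}

\begin{proposition}\label{prop:finite}
The set $P$ is finite.
\end{proposition}

\begin{proof}
We first show that $P$ is countable. Let $p$ be an ordinary interior point whose stabilizer acts trivially on $T_p\Gamma$. Any finite subset of $\Omega$ can be moved to the $x$-axis by a change of the coordinates $(x,y)$, and the box remains adapted. So $P\cap\Omega$ is finite by Lemma~\ref{lem:perforation}. Near any other ordinary point, the points which are not of this first kind lie on the $x$-axis, and Lemma~\ref{lem:perforation} applies directly. Hence $P$ is countable.

Suppose that $P$ is infinite. Then some $\Gamma_i$ contains more than $n_0$ points of $P$ which lie either all in its interior or all on one boundary circle. They lie on an embedded arc in the interior or in the boundary, which we take as the $x$-axis of a chart. Since $P$ is countable, there is a ladder disjoint from $P$ which has these points in different rectangles. By Lemmata~\ref{lem:lifting} and~\ref{lem:ladder}, one of the points has a fixed neighbourhood over which $\Sigma^j$ splits for infinitely many $j$. This is a contradiction.
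\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:sheets}]
Proposition~\ref{prop:confine} does not change the sequence in $\{|z|<\frac12\}$, so we may apply it first. By Proposition~\ref{prop:finite}, along a subsequence every point of $\Gamma_i\setminus P$ has a neighbourhood $D$ over which $\Sigma^j$ splits for large $j$. Choose $m_i$ components of odd degree, and add all remaining components to the first one.

Each of the resulting $m_i$ sets projects onto $D$. Any subsequential limit of such a set is bounded above by $m_i\Gamma_i$, so it is carried by $\Gamma_i$, with density at least one almost everywhere. The $m_i$ densities add up to $m_i$, so they all equal one. Take $O=\pi^{-1}(D)\cap\{|z|<\frac12\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As in \cite{Ket19}, we lift a one-skeleton and then work cell by cell. It suffices to show that every subsequence has a further subsequence for which the claim holds. We may therefore assume that Propositions~\ref{prop:confine} and~\ref{prop:finite} apply.

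Let $\Lambda$ be the graph dual to a triangulation of $\Gamma$, perturbed so as to avoid $P$. It divides $\Gamma$ into closed discs, the \emph{cells}, each of which meets $\partial\Gamma$ in one arc or not at all. By Lemma~\ref{lem:lifting}, for large $j$ we may assume that $\Sigma:=\Sigma^j$ lifts $\Lambda$. We keep the name $\Sigma$ throughout the surgery.

\emph{Step 1.}
In each wall, every component of the intersection with $\Sigma$ other than a crossing arc bounds a disc or half-disc in the wall. This disc is disjoint from the crossing arcs and from the fibres over interior vertices. Cut along these discs, innermost first. Afterwards $\Sigma$ meets each wall in exactly $m$ crossing arcs.

\emph{Step 2.}
By a vertical isotopy, make $\Sigma$ agree with $\Gamma^\#$ near the fibres over the interior vertices. Disjoint crossing arcs in a rectangle can be straightened, so a further isotopy makes $\Sigma$ agree with $\Gamma^\#$ in the walls. By transversality, $\Sigma$ is now graphical near the walls. Another vertical isotopy makes it agree with $\Gamma^\#$ over a neighbourhood of $\Lambda$.

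\emph{Step 3.}
Let $Q$ be a cell and write $\pi^{-1}(Q)=Q\times[-1,1]$. Choose a slightly smaller cell $Q'$ whose frontier $A$ in $\Gamma$ lies in that neighbourhood of $\Lambda$. Choose $h<1$ with $\Sigma\subset\{|z|<h\}$. Then $\Sigma$ meets the frontier of $Q'\times[-h,h]$ in $M$ exactly in the curves $A\times\{c\}$ with $c\in Z_m$. These bound the discs or half-discs
\[
(A\times[c,h])\cup(Q'\times\{h\})\ \text{ if }c\ge0,\qquad
(A\times[-h,c])\cup(Q'\times\{-h\})\ \text{ if }c<0 .
\]
Cut along them in order of decreasing $|c|$. The new surface is disjoint from the frontier of $Q'\times[-h,h]$, and we discard all its components inside this set. What remains over $Q$ is $Q\times Z_m$ with the central parts of the sheets pushed up or down, and an isotopy pushes them back. After doing this in all cells we arrive at $\Gamma^\#$.

\emph{Equivariance.}
Take $\Lambda$ dual to the barycentric subdivision of a $G$-invariant triangulation. An element of $G$ which fixes an interior vertex of $\Lambda$ then acts trivially on that component of $\Gamma$. An element which preserves an edge either fixes it pointwise, or flips it about a midpoint lying on a curve of fixed points. So all perturbations of $\Lambda$ can be chosen on representatives of the orbits and extended by symmetry. Near the midpoint of a flipped edge we move the edge through the invariant arcs $\{x=s\}$ in linearizing coordinates. For almost every $s$, these avoid $P$ and have transverse walls.

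Step~1 is done orbit by orbit. In Step~2 the arcs are straightened in the quotient of each wall by its stabilizer, which is a disc with mirror boundary or with at most one cone point. In Step~3 we take $Q'$ invariant under the stabilizer of $Q$. The construction is then symmetric under $z\mapsto-z$, except for the choice made when $c=0$.

The case $c=0$ occurs only for odd $m$. An element of $G$ which preserves the disc $Q$ has a fixed point in it, so by the proviso it preserves the sign of $z$. We can therefore choose the upward direction consistently on each orbit of cells.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Combine Theorem~\ref{thm:main} with Lemma~\ref{lem:monotone}.
\end{proof}

\section{Sharpness of the estimates}

The construction for Theorem~\ref{thm:sharp} makes the thin ribbon examples suggested in \cite[\S\,1.3]{FS} rigorous. We need one topological lemma and the well-known isoperimetric property of long cylinders, for which we include a proof.

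\begin{lemma}\label{lem:bands}
If $S$ and $S'$ satisfy condition {\normalfont(ii)} of Theorem~\ref{thm:sharp}, then $S$ is obtained from $S'$ by attaching disjoint bands along $\partial S'$.
\end{lemma}

\begin{proof}
Attaching one band can change $(\es,\bs)$ in three ways:
\begin{itemize}[nosep]
\item by $(0,1)$, if the band splits a boundary circle;
\item by $(2,-1)$, if it joins two boundary circles;
\item by $(1,0)$, if it adds a cross-cap.
\end{itemize}
The second move can be made either so as to preserve orientability or so as to destroy it. Condition (ii) gives $\es(S')\le\es(S)$, with strict inequality if only $S'$ is orientable.

First adjust $\bs$, using only one of the first two moves. By the inequalities for $\es$ and $\es+2\bs$, the Euler genus does not then exceed $\es(S)$. If $S$ is orientable, the deficit is even, and we fill it with pairs consisting of the first and the second move. Otherwise we fill it with the third move. If only $S'$ is orientable, the second or the third move occurs at least once, so the result can be made nonorientable. By the classification of surfaces the result is $S$. After sliding, all bands are attached to $\partial S'$.
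\end{proof}

\begin{lemma}\label{lem:iso}
Let $(S',\gamma)$ be a compact, connected surface of area $A$. For large $L$, every surface $T$ which bounds half the volume of the product $S'\times[-L,L]$ has area at least $A$.
\end{lemma}

\begin{proof}
Let $v(z)$ be the fraction of $S'\times\{z\}$ which lies in the region bounded by $T$. Its mean value is $\frac12$. Using essential extrema, put $a=\max\{\inf v,\,1-\sup v\}\le\frac12$. After passing to the complement we may assume $a=\inf v$. The set $\{v\le\frac34\}$ has measure at least $2L/3$, and on this set $\min\{v,1-v\}\ge a/2$.

Let $\nu_z$ be the vertical component of the unit normal of $T$. Then $\int_T|\nu_z|\ge A(\sup v-\inf v)\ge A(1-2a)$. The coarea formula and the relative isoperimetric inequality on $S'$ give, for some $c=c(\gamma)>0$,
\[
\int_T\sqrt{1-\nu_z^2}\ \ge\ c\int_{-L}^L\sqrt{\min\{v,1-v\}}\,dz\ \ge\ \frac{2cL}3\sqrt{\frac a2}\,.
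\]
By Minkowski's inequality, $\hsd^2(T)^2\ge A^2(1-2a)^2+\frac29c^2L^2a$. This is at least $A^2$ if $c^2L^2\ge18A^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Theorem~\ref{thm:bounds}, (i) implies (ii). Assume (ii). Give $S'$ a metric $\gamma$ with strictly convex boundary, and let $A$ and $L$ be as in Lemma~\ref{lem:iso}.

\emph{The ambient manifold.}
Start from $S'\times[-L-2,L+2]$. For each band in Lemma~\ref{lem:bands}, attach a solid one-handle to the top face near the two feet $q,q'\in\partial S'$ of the band. Round the corners and call the result $M$. For each band choose an arc in $\partial M$ which rises vertically from $(q,-L-1)$, passes over the handle, and descends vertically to $(q',-L-1)$. These arcs can be taken disjoint.

For $|z|\le L+1$ and small $\tau>0$, let $\Omega_z^\tau$ be the union of $S'\times[-L-2,z]$ with half-tubes of radius $\tau$ around the arcs, with the junctions smoothed. Let $\Sigma_z^\tau$ be its relative boundary. This surface is $S'$ with bands attached. Each handle can be attached with either orientation, and this choice determines the twisting of the band. So we can arrange that $\Sigma_z^\tau$ is diffeomorphic to $S$.

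Near $S'\times[-L-1,L+1]$ use the metric $dz^2+\phi(z)^2\gamma$, where $\phi=1$ on $[-L,L]$ and $0<\phi<1$ elsewhere. There the boundary is strictly mean convex, and $S'\times\{0\}$ is a free boundary minimal surface. Extend the metric to $M$. Then multiply it by a conformal factor which equals one on $S'\times[-L-1,L+1]$ and on $\partial M$, and whose outward derivative is nonnegative and sufficiently large where needed. This makes all of $\partial M$ strictly mean convex.

\emph{The width.}
We have $\hsd^2(\Sigma_z^\tau)\le\phi(z)^2A+C\tau$. Fix a small $\tau_0$ such that this bound is less than $A$ for $z$ near $\pm(L+1)$, and consider the sweepout $\{\Sigma_z^{\tau_0}\}_{|z|\le L+1}$. By isotopy extension, its saturation contains $\{\Sigma_z^{\tau(z)}\}$ for every smooth function $0<\tau(z)\le\tau_0$ which equals $\tau_0$ at the ends. Hence $W\le A$.

Along any family in the saturation, the volume which the deformed regions $\Omega_z^{\tau_0}$ occupy in $S'\times[-L,L]$ varies continuously from almost zero to the full volume. By Lemma~\ref{lem:iso}, $W\ge A$. Thus $W=A$, which exceeds the areas of the two end slices.

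\emph{The sequence.}
For $\tau_j\to0$, the surfaces $\Sigma_0^{\tau_j}$ form a min-max sequence which converges to $S'\times\{0\}$ with multiplicity one. After any isotopy supported in $\{|z|<L\}$, the surface still meets every segment $\{q\}\times[-L,L]$ which is disjoint from the half-tubes. So its area remains at least $A-o(1)$. In small balls away from $S'\times\{0\}$ the area tends to zero. Hence the sequence is admissible.
\end{proof}

\begin{remark}\label{rem:weights}
Suppose that the metric on the tubular neighbourhood of a connected $\Gamma$ is locally a product, and let $m$ be arbitrary. The surfaces $\{z\in\frac1jZ_m\}$ minimize area under isotopies in small balls, because each local sheet continues to project onto $\Gamma$. They converge to $m\Gamma$ and give equality in \eqref{eq:bounds}.

If $\Gamma$ is a one-sided M\"obius band and $m=2$, these surfaces are annuli. So the inequality $\sum_im_i\beta_1(\Gamma_i)\le\beta_1(\Sigma^j)$ fails for admissible sequences with one-sided limits.
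\end{remark}

\begin{remark}\label{rem:equivariant}
Equivariant surgery is not always possible. Let $M$ be the round three-sphere, and let $G$ be generated by the half-turn $\varrho$ about a great circle $\ell$ contained in the Clifford torus. Project stereographically from a point of $\ell$, and let $\Sigma^j$ be the image of the torus under $x\mapsto x/j$.

These equivariant tori converge with multiplicity one to a great sphere $\Gamma\supset\ell$, and the regions they bound converge to hemispheres. A hemisphere minimizes perimeter in small balls, so the sequence is admissible by lower semicontinuity of the perimeter.

The half-turn exchanges the two sides of the torus $T=\Sigma^j$. If an equivariant surgery cuts $T$ along a disc $\Delta$, then $\varrho\Delta$ lies on the other side, and is therefore disjoint from $\Delta$. In particular $\partial\Delta$ misses $\ell$. If $\partial\Delta$ were essential in $T$, the two discs and an annulus in $T$ would form a nonseparating sphere, which is impossible. So the cut only splits off spheres, and $\ell$ remains an essential curve on a torus.

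No equivariant cut creates a new component containing $\ell$. By induction, any component which contains $\ell$ after an equivariant surgery is a torus, and hence is not $\Gamma$.
\end{remark}

\appendix
\section{Curves in a rectangle}

\begin{lemma}\label{lem:planar}
Let $H$ be a group of maps $(y,z)\mapsto(\pm y,\pm z)$ of $R=[-1,1]^2$. Let $\sigma\subset R$ be an $H$-invariant, compact, properly embedded one-manifold which misses the horizontal sides and is transverse to the vertical sides. Suppose that $p$ of its components join the two vertical sides. Then for every $\varepsilon>0$ there is an $H$-equivariant isotopy $\psi$, compactly supported in the interior of $R$, such that
\[
\int_{\psi_1\sigma}|dy|\le2p+\varepsilon .
\]
\end{lemma}

\begin{proof}
It suffices to arrange that the segment $v=\{\frac12\}\times[-1,1]$ meets $\sigma$ transversally in at most $p$ points. Indeed, the same then holds for the vertical segments over an $H$-invariant open set $J\ni\frac12$. Choose an equivariant diffeomorphism $\upsilon$ of $[-1,1]$, equal to the identity near the ends, whose derivative is so concentrated in $J$ that $\int_{\sigma\cap\{y\notin J\}}\upsilon'\,|dy|\le\varepsilon$. Then apply $(y,z)\mapsto(\upsilon(y),z)$, cut off near the horizontal sides.

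Every component of $\sigma$ separates $R$, and only the $p$ crossing arcs separate the top from the bottom. So there is an embedded arc $\alpha$ with the same ends as $v$ which crosses each crossing arc once and meets no other component. If $H$ is trivial, we move $\alpha$ to $v$ by an isotopy.

Suppose that $H$ is generated by $z\mapsto-z$. An invariant component which meets the line $\{z=0\}$ either equals it or is not a crossing arc. Hence the part of $\alpha$ between the top and its first point on this line crosses exactly the crossing arcs above the line. We may assume that it ends orthogonally. Move it to the upper half of $v$ by an isotopy of the upper half of $R$ which has product form near the line, and extend by reflection.

Suppose that $H$ contains $y\mapsto-y$. Then $\sigma$ meets $\{y=0\}$ orthogonally, and every crossing arc of $[0,1]\times[-1,1]$ doubles to a crossing arc of $R$. Apply one of the two previous cases to this half, and extend by reflection.

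It remains to treat the group generated by $(y,z)\mapsto(-y,-z)$. The quotient $R/H$ is a disc with a cone point $o$. Its boundary consists of the image $T$ of the horizontal sides and the image $T'$ of the vertical sides. The crossing arcs project to $\lfloor p/2\rfloor$ arcs which separate $o$ from $T$ and, if $p$ is odd, one arc from $T'$ to $o$. No other arc in the image of $\sigma$ separates $o$ from $T$.

Let $E$ be the largest disc around $o$ which is bounded by a closed curve in the image of $\sigma$, or let $E=\{o\}$ if there is no such curve. Join $T$ to $E$ by a path which crosses only the $\lfloor p/2\rfloor$ separating arcs, once each. The frontier of a thin neighbourhood of this path and $E$ is an arc with both ends on $T$. It separates $o$ from $T'$ and meets the image of $\sigma$ in $p$ points.

The image of $v$ is also an arc with both ends on $T$ which separates $o$ from $T'$. After their ends have been matched, the two arcs are isotopic in the complement of $o$. Lift this isotopy to $R$.
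\end{proof}

\end{document}
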